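# The eigenvalue equation of the Brownian sheet matrix beyond collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Xiao and Yuan derived an SPDE for the eigenvalues of the real symmetric Brownian sheet. It requires a simple initial spectrum and is valid only before the first collision. We prove an equation that holds on every rectangle and for every initial matrix. In the real case it contains a divergent counterterm proportional to a collision local time. We show that the original equation cannot be continued term by term: whenever a collision occurs, its four singular terms have mixed Gaussian fluctuations of order $\sqrt{\log(1/r)}$ at cutoff $r$, and these cancel in the sum. In the Hermitian case we obtain a Tanaka formula that needs no renormalization.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$. Let $\mathbb H$ be the space of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $d\times d$ matrices, with inner product $x\cdot y=\frac12\operatorname{tr}(xy)$. Put $L=\frac12\Delta$ and $P_v=e^{vL}$. Tensors carry the Hilbert–Schmidt norm.

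Let $W$ be a standard $\mathbb H$-valued Brownian sheet with filtration $(\mathcal F_{s,t})$. Fix any $A\in\mathbb H$ and set $X_{st}=A+W(s,t)$. For $\beta=1$ this is the model of [SXY].

Write $\lambda_1\ge\dots\ge\lambda_d$ for the eigenvalue functions on $\mathbb H$, and put $\lambda_{ij}=\lambda_i-\lambda_j$ and $h_i=\sum_{j\ne i}\lambda_{ij}^{-1}$. For $1\le k<d$ define
$$\Lambda_k=\sum_{i\le k}\lambda_i,\qquad g_k=\lambda_k-\lambda_{k+1},\qquad H_k=\sum_{i\le k<j}\lambda_{ij}^{-1},\qquad Q_k=\sum_{i\le k<j}\lambda_{ij}^{-3}.$$
We have $\lambda_i=\Lambda_i-\Lambda_{i-1}$, where $\Lambda_0=0$ and $\Lambda_d=\operatorname{tr}$ is linear. So equations for the $\Lambda_k$ are equivalent to equations for the eigenvalues.

Fix $R=[0,S]\times[0,T]$ with $S,T>0$, and write $z=(s,t)$, $u=u(z)=st$. For scalar, vector or operator valued $f$, as appropriate, put
$$I(f)=\int_Rf(X)\,dz,\qquad D(f)=\int_Rst\,f(X)\,dz,\qquad M(f)=\int_Rf(X)\cdot dW,$$
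$$K_1(f)=\int_0^T\Big(\int_0^Ss\,f(X_{st})\cdot W(ds,t)\Big)dt,\qquad K_2(f)=\int_0^S\Big(\int_0^Tt\,f(X_{st})\cdot W(s,dt)\Big)ds,$$
$$J(f)=\int_R\Big(\int_t^Tf(X_{s\tau})\,W(s,d\tau)\Big)\cdot dW(s,t),\qquad K=K_1+K_2.$$
The outer integral in $J$ is an Itô integral for the filtration $(\mathcal F_{s,\infty})_s$. We have $\mathbb EJ(f)^2=\mathbb ED(|f|^2)$. This $J$ is the integral against the martingales $J_{MN}$ of [CW, SXY]: the two agree on simple integrands and satisfy the same isometry.

### 1.2 Previous results

The main equation of [SXY, Section 3], summed over $i\le k$, reads as follows for $\beta=1$:
$$\Lambda_k(X_{ST})-\Lambda_k(A)=M(\nabla\Lambda_k)+I(H_k)+J(\nabla^2\Lambda_k)+K(\nabla H_k)+D(2Q_k).\tag{1.1}$$
It is proved when $A$ has simple spectrum and $(S,T)$ lies below a random point that precedes collisions. That paper also studies the limit $d\to\infty$, which we do not consider.

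Collisions occur with positive probability, by Jaramillo and Nualart [JN]. Multiple collisions, critical dimensions and the Hausdorff dimension of collision sets are treated in [SXY2, LSXY, Y]. Yuan [Y, §1.1] records that the SPDE describes the eigenvalues only until the first collision. I know of no equation valid beyond it.

### 1.3 New results

In all four theorems, $A$, $S$ and $T$ are arbitrary.

**Theorem 1 (collision local time).** Let $\beta\in\{1,2\}$. There is a random Radon measure $\ell_k$ on $[0,\infty)^2$ such that, for every $R$,
$$\ell_k(R)=\lim_{r\downarrow0}\frac{\beta+1}{r^{\beta+1}}\int_Rst\,1_{\{g_k(X_{st})\le r\}}\,ds\,dt\quad\text{in }L^2,\qquad \mathbb E\ell_k(R)>0.$$
Almost surely, the support of $\ell_k$ in $(0,\infty)^2$ is exactly the collision set $\{z:g_k(X_z)=0\}$.

For $0<\varepsilon\le\frac12$ define a logarithmic cutoff and a constant by
$$\chi_\varepsilon(y)=\frac1{\log(1/\varepsilon)}\int_{\varepsilon^2}^{\varepsilon}1_{\{y>r\}}\frac{dr}r,\qquad c_\varepsilon=\frac{2(\varepsilon^{-2}-\varepsilon^{-1})}{\log(1/\varepsilon)}.$$
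Thus $\chi_\varepsilon=0$ below $\varepsilon^2$ and $\chi_\varepsilon=1$ above $\varepsilon$. For sharp cutoffs, define the vector
$$\mathbf T_{k,r}(R)=\Big(J(1_{g_k>r}\nabla^2\Lambda_k),\ K_1(1_{g_k>r}\nabla H_k),\ K_2(1_{g_k>r}\nabla H_k),\ D(2Q_k1_{g_k>r})-\tfrac2r\ell_k(R)\Big).$$
Let $\pi_m$ be the projection on the $m$-th Wiener chaos. The Watanabe space $\mathbb D^{-\alpha,2}$ is the completion of $L^2$ for the norm $\|Y\|_{-\alpha}^2=\sum_m(1+m)^{-\alpha}\|\pi_mY\|_{L^2}^2$.

**Theorem 2 (global equation, real case).** Let $\beta=1$.

(a) Writing $\chi_\varepsilon$ for $\chi_\varepsilon(g_k)$, we have in $L^2$
$$\begin{aligned}\Lambda_k(X_{ST})-\Lambda_k(A)={}&M(\nabla\Lambda_k)+I(H_k)\\&+\lim_{\varepsilon\downarrow0}\Big[J(\chi_\varepsilon\nabla^2\Lambda_k)+K(\chi_\varepsilon\nabla H_k)+D(2\chi_\varepsilon Q_k)-c_\varepsilon\,\ell_k(R)\Big].\end{aligned}$$
The $L^2$ error is at most $C(d,S,T)/\sqrt{\log(1/\varepsilon)}$, uniformly in $A$.

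(b) As $r\downarrow0$, each component of $\mathbf T_{k,r}(R)$ converges in $\mathbb D^{-\alpha,2}$ for every $\alpha>0$. The four limits add up to the limit in (a).

On the event that $g_k(X)>0$ throughout $R$, the cutoffs are eventually inactive and $\ell_k(R)=0$. So Theorem 2 contains (1.1). If instead $g_k(X)$ vanishes in the interior of $R$, then $c_\varepsilon\ell_k(R)\to\infty$ by Theorem 1, so the counterterm cannot be dropped. The next theorem shows that the terms cannot be separated as random variables either.

**Theorem 3 (sharpness).** Let $\beta=1$. Conditionally on $W$, let $\xi_1,\dots,\xi_{d-1}$ be independent Gaussian white noises with intensities $\ell_1,\dots,\ell_{d-1}$. Then, stably in law and jointly for finitely many pairs $(k,R)$,
$$\frac{\mathbf T_{k,r}(R)}{\sqrt{\log(1/r)}}\ \longrightarrow\ 2\,\xi_k(R)\,(1,-1,-1,1)\qquad(r\downarrow0).$$
On the event that $g_k(X)$ vanishes somewhere in the interior of $R$, every component of $\mathbf T_{k,r}(R)$ tends to infinity in absolute value, in probability. On the same event, $D(|\nabla^2\Lambda_k|^2)=\infty$ almost surely.

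**Theorem 4 (global equation, Hermitian case).** Let $\beta=2$ and put $\ell_0=\ell_d=0$. For $1\le i\le d$, almost surely,
$$\lambda_i(X_{ST})-\lambda_i(A)=M(\nabla\lambda_i)+2I(h_i)+J(\nabla^2\lambda_i)+2K(\nabla h_i)+4\big(\ell_i(R)-\ell_{i-1}(R)\big).$$
All integrals exist as written in §1.1, without cutoffs.

**Credit for methods.** The planar calculus is that of Cairoli and Walsh [CW]. For $d=2$, $\ell_1$ is a weighted local time at a point of an $\mathbb R^{\beta+1}$-valued sheet. Its existence is then classical; see Imkeller [I] for a treatment by stochastic calculus. Chaos expansions of local times go back to work such as [NV]. Theorem 3 is in the spirit of Yor's renormalization of three-dimensional intersection local time [Yo]. Section 7 builds on the conditional second moment method for commuting filtrations [KS].

**Conventions.** We fix $k$ and drop it from the notation when possible. Put $\Sigma=\{g=0\}$. Constants $c,C>0$ never depend on $A$ or on a point of $\mathbb H$.

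## 2. Itô's formula for smooth functions

Let $F$ be smooth with bounded derivatives of all positive orders. Put
$$B_1(f)=S\int_0^Tf(X_{St})\,dt,\qquad B_2(f)=T\int_0^Sf(X_{sT})\,ds.$$
Itô's formula in the second parameter gives
$$\nabla F(X_{sT})=\nabla F(X_{st})+\int_t^T\nabla^2F(X_{s\tau})W(s,d\tau)+\int_t^Ts\,\nabla LF(X_{s\tau})\,d\tau.$$
Integrate against $dW(s,t)$ and use the stochastic Fubini theorem:
$$\int_0^S\nabla F(X_{sT})\cdot W(ds,T)=M(\nabla F)+J(\nabla^2F)+K_1(\nabla LF).\tag{2.1}$$
Itô's formula for $s\mapsto s\,LF(X_{st})$ and for $t\mapsto t\,LF(X_{st})$ gives
$$B_i(LF)=I(LF)+K_i(\nabla LF)+D(L^2F),\qquad i=1,2.\tag{2.2}$$
Finally, $F(X_{ST})-F(A)$ equals the left side of (2.1) plus $B_2(LF)$. Hence
$$F(X_{ST})-F(A)=M(\nabla F)+I(LF)+J(\nabla^2F)+K(\nabla LF)+D(L^2F).\tag{2.3}$$

We also use Kac's moment inequality, which follows from the Markov property. For a Brownian motion $\zeta$ in $\mathbb H$ and a function $G\ge0$,
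$$\mathbb E\Big(\int_a^bG(\zeta_v)\,dv\Big)^n\le n!\int_a^b\|P_vG\|_\infty dv\ \Big(\int_0^b\|P_vG\|_\infty dv\Big)^{n-1}.\tag{2.4}$$

## 3. The singularity of $\Lambda$

This section is deterministic. Its estimates are uniform on $\mathbb H$, including near multiple collisions.

### 3.1 Orbit integrals

Identify vectors with diagonal matrices. Let $\mathcal C=\{\lambda_1>\dots>\lambda_d\}$ and $V(\lambda)=\prod_{i<j}\lambda_{ij}^\beta$. Let $\bar\phi(\lambda)=\int\phi(U\lambda U^*)\,dU$ be the Haar average over the orthogonal or unitary group. We use three standard facts (see [AGZ] for the first two).

* Weyl's formula: $\int_{\mathbb H}\phi\,dx=c_0\int_{\mathcal C}\bar\phi\,V\,d\lambda$.
* The Hoffman–Wielandt inequality: $|\lambda(x)-\lambda(x')|\le|x-x'|$. It implies that $g$ is $2$-Lipschitz and that $\operatorname{dist}(x,\Sigma)=g(x)/2$.
* On invariant functions, $L=V^{-1}\sum_i\partial_i(V\partial_i\,\cdot)=\sum_i(\partial_i^2+\beta h_i\partial_i)$.

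The last formula gives
$$L\lambda_{ij}^{-1}=(4-2\beta)\lambda_{ij}^{-3}+\beta\sum_{l\ne i,j}(\lambda_{ij}\lambda_{il}\lambda_{jl})^{-1}.$$
The last summand is antisymmetric in $j,l$, so it disappears on summing over $j\neq i$. Since $H=\sum_{i\le k}h_i$, we obtain
$$L\Lambda=\beta H,\qquad LH=2(2-\beta)Q\qquad\text{off }\Sigma.\tag{3.1}$$

For $x\in\mathbb H$ put
$$\Pi(x)=\prod_{i<j}(1+\lambda_{ij}(x))^\beta,\qquad q_x(\lambda,b)=\operatorname{Haar}\{U:|U\lambda U^*-x|\le b\}.$$

**Lemma 3.1.** Let $\lambda\in\overline{\mathcal C}$ and $b>0$. If $|\lambda-\lambda(x)|>b$, then $q_x(\lambda,b)=0$. Otherwise
$$q_x(\lambda,b)\le C_b/\Pi(x),\qquad q_x(\lambda,b+2)\ge c_b/\Pi(x).$$

*Proof.* The first claim is Hoffman–Wielandt. Next, $q_x(\lambda,b)\le q_x(\lambda',b+|\lambda-\lambda'|)$, and $c_0\int_{\mathcal C}q_x(\cdot,b)V$ is the volume of a ball of radius $b$.

Fix a nonempty open set $O\subset\mathcal C$ whose elements have norm at most some $b_0$ and all gaps larger than $1$. For $\lambda'\in\lambda(x)+O$ we have $V(\lambda')\ge\Pi(x)$ and $q_x(\lambda',2b+b_0)\ge q_x(\lambda,b)$. Integrating over $\lambda'$ gives the upper bound.

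On the support of $q_x(\cdot,1)$ in $\mathcal C$ we have $V\le C\Pi(x)$ and $q_x(\cdot,1)\le q_x(\lambda,b+2)$. Integrating gives the lower bound. ∎

Let $\mathcal C'=\{y_1>\dots>y_k=y_{k+1}>\dots>y_d\}$, with Lebesgue measure $dy$ in its $d-1$ free coordinates. Put $y^r=y+\frac r2(e_k-e_{k+1})$. Then $(V1_{\mathcal C})(y^r)=r^\beta V_r(y)$, where
$$V_r(y)=\prod_{\substack{i<j\\ i,j\notin\{k,k+1\}}}(y_i-y_j)^\beta\prod_{j\notin\{k,k+1\}}\Big((y_j-y_k)^2-\frac{r^2}4\Big)_+^\beta.$$
For $r\ge0$ define a measure on $\{g=r\}$ by
$$\sigma_r(\phi)=c_0\int_{\mathcal C'}\bar\phi(y^r)V_r(y)\,dy.$$
Weyl's formula says that $dx=\int_0^\infty\sigma_r\,r^\beta dr$. Put
$$\sigma=\sigma_0,\qquad\sigma^{(r)}=(\beta+1)r^{-\beta-1}1_{g\le r}.$$
A *bump* is a smooth function supported in a unit ball, with $C^2$ norm at most $1$.

**Lemma 3.2.**

(a) For every unit ball $\mathbb B$, every $0\le r\le2$ and all $j\ge i+2$,
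$$\sigma_r(\mathbb B)\le C,\qquad\int_{\mathbb B}\lambda_{ij}^{-2}d\sigma_r\le C,\qquad\int_{\mathbb B}\lambda_{ij}^{-2}dx\le C.$$

(b) For every bump $\phi$ and $0<r\le1$, we have $|\sigma_r(\phi)-\sigma(\phi)|+|\langle\sigma^{(r)}-\sigma,\phi\rangle|\le Cr^2$.

(c) There is $b$ such that every ball of radius $b$ centered on $\Sigma$ has $\sigma$-measure at least $c$.

*Proof.* (a) Let $x$ be the center of $\mathbb B$. By Lemma 3.1, the integration over eigenvalues is restricted to a set of bounded diameter. There, at $\lambda=y^r\in\overline{\mathcal C}$,
$$q_x(\lambda,1)V_r(y)\le C\prod_{i<j,\ (i,j)\ne(k,k+1)}\min(1,\lambda_{ij})^\beta.$$
The same bound holds for $q_x(\lambda,1)V(\lambda)$. If $j\ge i+2$, at least two of the pairs $(i,i+1)$, $(i+1,j)$, $(i,j)$ occur in the product. The product is therefore at most $\lambda_{ij}^2$.

(b) Let $\phi$ be supported in the unit ball around $x$. By Lemma 3.1, $\bar\phi$ and its first two derivatives are $O(1/\Pi(x))$. Since $\bar\phi$ is symmetric, $r\mapsto\bar\phi(y^r)$ is even. Hence
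$$|\partial_r\bar\phi(y^r)|\le Cr/\Pi(x).\tag{3.2}$$
Only points with $|y-\lambda(x)|\le2$ contribute. For them, $V_r\le C\Pi(x)$ and $|V_r-V_0|\le Cr^2\Pi(x)$. This bounds the first term. The second follows because $\sigma^{(r)}$ is an average of the $\sigma_{r'}$ with $r'\le r$.

(c) Let $x\in\Sigma$. Fix a nonempty bounded open $O'\subset\mathcal C'$ whose elements have all gaps except the $k$-th larger than $1$. On $\lambda(x)+O'$ we have $V_0\ge\Pi(x)$. Now apply the lower bound of Lemma 3.1. ∎

By (b), $\sigma$ is a homogeneous distribution of degree $-\beta-1$. Summing (a) against the Gaussian kernel and rescaling, we get for all $v,r>0$
$$P_v1_{g\le r}\le C(r/\sqrt v)^{\beta+1},\qquad P_vg^{-p}\le C_pv^{-p/2}\ \ (0<p<\beta+1),\qquad P_v\lambda_{ij}^{-2}\le C/v\ \ (j\ge i+2).\tag{3.3}$$
From (c) we get
$$P_v\sigma(x)\ge cv^{-(\beta+1)/2}\qquad\text{if }g(x)\le2\sqrt v.\tag{3.4}$$

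### 3.2 Derivatives of $\Lambda$

Put $F_r=P_{r^2}\Lambda$.

**Lemma 3.3.** For $m\ge1$, off $\Sigma$,
$$|\nabla^m\Lambda|\le C_mg^{1-m},\qquad|\nabla^mF_r|\le C_m(g+r)^{1-m},\qquad|\nabla^m(F_r-\Lambda)|\le C_mr^2g^{-1-m}.$$

*Proof.* The gradient $\nabla\Lambda$ is twice the spectral projection on the top $k$ eigenvalues. Write this projection as a resolvent integral over the boundary of the union of the discs of radius $g/2$ around $\lambda_1,\dots,\lambda_k$. The contour has length at most $\pi kg$ and lies at distance at least $g/2$ from the spectrum. Differentiating the resolvent gives the first bound.

Since $\nabla\Lambda$ is bounded, $|\nabla^mF_r|\le Cr^{1-m}$. If $r\le g(x)$, split $\nabla\Lambda$ with a smooth cutoff that equals $1$ within distance $g(x)/8$ of $x$ and vanishes beyond distance $g(x)/4$. In the near part, put the derivatives on the function. In the far part, put them on the Gaussian kernel. Both contributions are $O(g(x)^{1-m})$.

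The third bound follows by integrating $\partial_vP_v\Lambda=LP_v\Lambda$ over $v\in(0,r^2)$. ∎

The distributional Hessian of $\Lambda$ equals its pointwise Hessian. Indeed, $\nabla\Lambda$ is bounded, $1/g$ is locally integrable, and a Lipschitz cutoff at $g\asymp r$ has a gradient of local $L^1$ norm $O(r^\beta)$.

Define distributions on $\mathbb H$ by
$$f^0=\nabla^2\Lambda,\qquad f^1=\nabla L\Lambda,\qquad f^2=L^2\Lambda,$$
and define their truncations by
$$f_r^0=1_{g>r}\nabla^2\Lambda,\qquad f_r^1=\beta1_{g>r}\nabla H,\qquad f_r^2=2\beta(2-\beta)1_{g>r}Q-2\beta r^{\beta-2}\sigma.$$
By (3.1), $f^j-f_r^j$ is supported in $\{g\le r\}$. The next proposition identifies the counterterm.

**Proposition 3.4.** For every bump $\phi$, $0<r\le1$ and $j=0,1,2$,
$$|\langle f^j-f_r^j,\phi\rangle|\le Cr^\beta.$$

*Proof.* By Lemma 3.2(a), $\int_{\mathbb B\cap\{g\le r\}}g^{-1}dx\le Cr^\beta$. This settles $j=0$.

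Write $H=1/g+H'$. The sum $H'$ involves only nonadjacent pairs of eigenvalues, so Lemma 3.2(a) applies to it.

*Case $j=1$.* Split $H-1/r$ into its parts on $\{g\le r\}$ and on $\{g>r\}$. The first part has $L^1(\mathbb B)$ norm $O(r^\beta)$, so its gradient contributes $O(r^\beta)$.

For the second part, replace $1_{g>r}$ by a function of $g$ that rises linearly from $0$ to $1$ on $[r,r+\delta]$. The term in which the gradient falls on this function has $L^1(\mathbb B)$ norm at most
$$\frac2\delta\int_r^{r+\delta}\rho^\beta\int_{\mathbb B}\Big(H'+\frac1r-\frac1\rho\Big)d\sigma_\rho\,d\rho.$$
The upper limit of this expression as $\delta\downarrow0$ is $O(r^\beta)$. The remaining term tends to $1_{g>r}\nabla H$.

*Case $j=2$.* We have $\langle LH,\phi\rangle=\int_{g>r}HL\phi\,dx+O(r^\beta)$. Apply Weyl's formula and the divergence theorem in $\mathcal C\cap\{g>r\}$. The function $H$ is smooth on the closure of this set, and $V$ vanishes on every face except $\{g=r\}$. With $\partial=\partial_k-\partial_{k+1}$, we get
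$$\int_{g>r}(HL\phi-\phi LH)\,dx=c_0r^\beta\int_{\mathcal C'}(\bar\phi\,\partial H-H\,\partial\bar\phi)(y^r)\,V_r(y)\,dy.$$
By (3.2) and $H\le C/r$, the term $H\partial\bar\phi$ contributes $O(r^\beta)$. Also $\partial H=-2r^{-2}+\partial H'$, and $\partial H'$ contributes $O(r^\beta)$ by Lemma 3.2(a). The right side is therefore
$$-2r^{\beta-2}\sigma_r(\phi)+O(r^\beta)=-2r^{\beta-2}\sigma(\phi)+O(r^\beta),$$
by Lemma 3.2(b). Multiply by $\beta$ and use (3.1). ∎

### 3.3 Errors at scale $r$

Put $w_r=(1+g/r)^{-3}$. Call a distribution $a$ an *$(r,j)$-error* if the following two conditions hold with constants independent of $r$.

* **(E1)** $a=a'+\gamma\sigma$, where $a'$ is a function with $|a'|\le Cr^{-1-j}w_r$, the constant $\gamma$ satisfies $|\gamma|\le Cr^{\beta-2}$, and $\gamma=0$ unless $j=2$.
* **(E2)** $|P_{\rho^2}a|\le C(r/\rho)\,\rho^{-1-j}w_\rho$ for all $\rho\ge r$.

**Lemma 3.5.** The distributions $a_r^j:=f_r^j-P_{r^2}f^j$, and $f_r^j-f_{r'}^j$ for $r/2\le r'\le r$, are $(r,j)$-errors. The distribution $r^{\beta-2}(\sigma^{(r)}-\sigma)$ is an $(r,2)$-error. Moreover $P_{\rho^2}\sigma\le C\rho^{-\beta-1}w_\rho$.

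*Proof.* Condition (E1) follows from Lemma 3.3 and (3.1).

Suppose a tempered distribution $e$ is supported in $\{g\le1\}$ and satisfies $|\langle e,\phi\rangle|\le\eta$ for all bumps. Cut the Gaussian kernel with a partition of unity at unit scale. Since $g$ is Lipschitz, this gives $|P_1e|\le C\eta w_1$.

Apply this observation to Lemma 3.2 and Proposition 3.4. Then rescale, using $f_r^j(\rho\,\cdot)=\rho^{-1-j}f_{r/\rho}^j$ and the homogeneity of $f^j$ and $\sigma$. We obtain the bound on $P_{\rho^2}\sigma$ and, for $r\le\rho$,
$$|P_{\rho^2}(f^j-f_r^j)|\le C(r/\rho)^\beta\rho^{-1-j}w_\rho,\qquad|P_{\rho^2}(\sigma^{(r)}-\sigma)|\le C(r/\rho)^2\rho^{-\beta-1}w_\rho.$$
Lemma 3.3 also gives $|(P_{\rho^2+r^2}-P_{\rho^2})f^j|\le Cr^2(g+\rho)^{-3-j}$. These bounds yield (E2) in all three cases. ∎

## 4. Estimates for the integrals

Put $\kappa=(\beta-1)/4$ and define
$$\|f\|_*^2=\sup_{v>0,\ x\in\mathbb H}v^{1+\kappa}P_v|f|^2(x),\qquad[f]_0=\|f\|_*,\qquad[f]_\eta^2=\int_0^\infty\rho^{2\eta}\|P_{\rho^2}f\|_*^2\,\frac{d\rho}\rho\quad(\eta>0).$$
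By Jensen's inequality, each $P_v$ is a contraction for $\|\cdot\|_*$.

Since $2+2\kappa\le\beta+1$, (3.3) gives $v^{1+\kappa}P_v1_{g\le r}\le Cr^{2+2\kappa}$. Also $w_r\le C\sum_{n\ge0}8^{-n}1_{g\le2^nr}$ and $2+2\kappa<3$. Hence
$$v^{1+\kappa}P_vw_r\le Cr^{2+2\kappa},\qquad\|w_r\|_*\le Cr^{1+\kappa}.\tag{4.1}$$

Write $\mathcal I_0=J$ and $\mathcal I_2=D$, and let $\mathcal I_1$ stand for either $K_1$ or $K_2$. The next lemma says that $\mathcal I_j$ gains $j$ derivatives.

**Lemma 4.1.** For bounded Borel $f$ and $0\le\alpha<1/4$,
$$\|\mathcal I_j(f)\|_{-\alpha}\le C[f]_{j+\alpha}.$$

*Proof.* Let $p_m(z)=\|\pi_mf(X_z)\|_{L^2}$. The correlation between $W(z)$ and $W(z')$ is
$$\theta=\exp\big(-\tfrac12|\log(s/s')|-\tfrac12|\log(t/t')|\big).$$
By Mehler's formula, $|\mathbb E\,\pi_mf(X_z)\cdot\pi_mf(X_{z'})|\le\theta^mp_m(z)p_m(z')$.

Each Itô integration raises the chaos order by one. We use the Itô isometry, and then Young's convolution inequality in the variables $\log s$ and $\log t$, with $\int_{\mathbb R}e^{-m|y|/2}dy=4/m$. This gives
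$$\|\pi_{m+2}J(f)\|_{L^2}^2=\int_Ru\,p_m^2\,dz,$$
$$\|\pi_{m+1}K_1(f)\|_{L^2}^2\le\int_0^Ss^2\iint_{[0,T]^2}\sqrt{tt'}\,\theta^{m+1}p_m(s,t)p_m(s,t')\,dt\,dt'\,ds\le\frac4{m+1}\int_Ru^2p_m^2\,dz,$$
$$\|\pi_mD(f)\|_{L^2}^2\le\iint_{R^2}uu'\,\theta^mp_m(z)p_m(z')\,dz\,dz'\le\frac{16}{m^2}\int_Ru^3p_m^2\,dz\qquad(m\ge1).$$
The bound for $K_2$ is symmetric. By Cauchy–Schwarz, $|\mathbb ED(f)|^2\le C\int_Ru^{5/2}p_0^2\,dz$. So in all cases
$$\|\mathcal I_j(f)\|_{-\alpha}^2\le C\int_Ru^{j+1/2}\sum_m(1+m)^{-j-\alpha}p_m(z)^2\,dz.\tag{4.2}$$

Mehler's formula also gives, for $\rho^2\le u/2$,
$$\sum_m(1-\rho^2/u)^mp_m(z)^2=P_{u-\rho^2}|P_{\rho^2}f|^2(A)\le Cu^{-1-\kappa}\|P_{\rho^2}f\|_*^2.$$
For $\eta>0$ we have $\int_0^{\sqrt{u/2}}(1-\rho^2/u)^m\rho^{2\eta-1}d\rho\ge cu^\eta(1+m)^{-\eta}$. Therefore
$$\sum_m(1+m)^{-\eta}p_m(z)^2\le Cu^{-\eta-1-\kappa}[f]_\eta^2.$$
For $\eta=0$ this holds by definition. Insert it in (4.2) with $\eta=j+\alpha$. What remains is $\int_Ru^{-1/2-\alpha-\kappa}dz$, which is finite. ∎

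**Lemma 4.2.** Let $a$ be an $(r,j)$-error. Then $[a]_{j+\alpha}\le Cr^{\kappa+\alpha}$ for $0\le\alpha<1/4$. If $j\in\{1,2\}$, then moreover
$$\rho^j\|P_{\rho^2}a\|_*\le Cr^\kappa\min(\rho/r,\,r/\rho)^{1/4}\qquad(\rho>0).\tag{4.3}$$

*Proof.* For $\rho\ge r$, (E2) and (4.1) give $\rho^j\|P_{\rho^2}a\|_*\le Cr^\kappa(r/\rho)^{1-\kappa}$.

For $\rho\le r$, use (E1). By (4.1), $\|a'\|_*\le Cr^{\kappa-j}$, so $a'$ contributes at most $Cr^\kappa(\rho/r)^j$. By Lemma 3.5, $\gamma\sigma$ contributes at most $Cr^\kappa(\rho/r)^{2+\kappa-\beta}$, and $2+\kappa-\beta\ge1/4$.

This proves (4.3). The first claim follows by integrating these bounds in $\rho$, or directly from the bound on $\|a'\|_*$ when $j=\alpha=0$. ∎

**Construction of $\ell$.** Lemmas 3.5 and 4.2 give
$$[\sigma^{(r)}-\sigma]_{2+\alpha}\le Cr^{2-\beta+\kappa+\alpha}\to0.$$
By Lemma 4.1, $D(\sigma^{(r)})$ converges in $L^2$ for every $R$. By (3.3) and dominated convergence, the limit has mean $\int_RuP_u\sigma(A)\,dz$. This mean is positive and continuous in $(S,T)$.

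The limits at rational $(S,T)$ have nonnegative rectangular increments. Their right-continuous regularization is therefore the distribution function of a Radon measure $\ell$. By continuity of the mean, $\ell(R)=\lim D(\sigma^{(r)})$ almost surely for each $R$, and $\ell$ almost surely gives no mass to a fixed horizontal or vertical line. Since $g(X)$ is continuous, $\ell$ is carried by $\{g(X)=0\}$.

This proves Theorem 1, except for the reverse inclusion for the support, which is proved in Section 7.

Set $D(\sigma)=\ell(R)$. By approximation, Lemma 4.1 extends to a bounded function plus a multiple of $\sigma$. So every $(r,j)$-error satisfies
$$\|\mathcal I_j(a)\|_{-\alpha}\le Cr^{\kappa+\alpha},\qquad0\le\alpha<1/4.\tag{4.4}$$

## 5. The global equations

We first treat the regular terms of (2.3). We have $|F_r-\Lambda|\le Cr$. Lemma 3.3 gives
$$|\nabla^m(F_r-\Lambda)|\le Cr^{1/2}g^{1/2-m},\qquad m=1,2.$$
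By (2.4) and (3.3), $\|\int_0^Tg(X_{st})^{-3/2}dt\|_{L^2}\le Cs^{-3/4}$, and symmetrically in $s$ and $t$. Also $\mathbb Eg(X_z)^{-1}\le Cu^{-1/2}$. Hence
$$\|M(\nabla F_r-\nabla\Lambda)\|_{L^2}+\|I(LF_r-\beta H)\|_{L^2}+\|B_i(LF_r-\beta H)\|_{L^2}\le Cr^{1/2}.\tag{5.1}$$

### Proof of Theorem 2

Here $\kappa=0$. Put
$$Y=\Lambda(X_{ST})-\Lambda(A)-M(\nabla\Lambda)-I(H).$$

(b) It suffices to take $0<\alpha<1/4$. The components of $\mathbf T_{k,r}(R)$ are the variables $\mathcal I_j(f_r^j)$. Apply (4.4) to $f_r^j-f_{r'}^j$ and sum over dyadic scales. This shows that the components are Cauchy in $\mathbb D^{-\alpha,2}$.

By (2.3) for $F_r$ and (5.1),
$$J(f_r^0)+K(f_r^1)+D(f_r^2)-Y=J(a_r^0)+K(a_r^1)+D(a_r^2)+O_{L^2}(r^{1/2}).\tag{5.2}$$
By (4.4), the right side tends to $0$ in $\mathbb D^{-\alpha,2}$.

(a) Let $N=\log(1/\varepsilon)$. Average (5.2) over $[\varepsilon^2,\varepsilon]$ against the probability measure $dr/(Nr)$. The left side becomes the bracket in Theorem 2(a) minus $Y$. Let $\bar a^j$ be the average of $a_r^j$. By Lemma 4.1 it suffices to show $[\bar a^j]_j^2\le C/N$.

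For $j=1,2$, (4.3) gives
$$\rho^j\|P_{\rho^2}\bar a^j\|_*\le\frac CN\int_{\varepsilon^2}^\varepsilon\min(\rho/r,r/\rho)^{1/4}\frac{dr}r.$$
In the variable $\log\rho$, the integral is the convolution of an integrable kernel with the indicator of an interval of length $N$. Young's inequality gives the claim.

For $j=0$, (E1) and (4.1) give
$$vP_v\big(|a_r^0||a_{r'}^0|\big)\le\frac C{rr'}\,vP_vw_{\min(r,r')}\le C\min(r/r',r'/r).$$
Averaging in $r$ and $r'$ gives $\|\bar a^0\|_*^2\le C/N$. ∎

### Proof of Theorem 4

Here $\kappa=1/4$ and $f_r^2=-4\sigma$. By (4.4), $D(L^2F_r)\to-4\ell(R)$ in $L^2$.

By (3.3), $uP_ug^{-2}\le C$. So $J(\nabla^2\Lambda)$ exists in $L^2$, and $J(\nabla^2F_r)\to J(\nabla^2\Lambda)$ by Lemma 3.3 and dominated convergence.

By (2.2) and (5.1),
$$K_i(\nabla LF_r)\to2\big(B_i(H)-I(H)\big)+4\ell(R).\tag{5.3}$$

We now show that $B_1(H)-I(H)$ equals the iterated integral $K_1(\nabla H)$. Fix $t>0$ and $\delta>0$. By (3.1), $H$ is harmonic off $\Sigma$, and $H\ge1/g$. So $(H(X_{st}))_{s\ge\delta}$ is a nonnegative local martingale until $X_{st}$ hits $\Sigma$. It cannot blow up, so $\Sigma$ is not hit; this is McKean's argument. The maximal inequality and (3.3) give
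$$\mathbb P\Big(\sup_{s\ge\delta}H(X_{st})>\delta^{-2/3}\Big)\le Ct^{-1/2}\delta^{1/6}.$$
By Borel–Cantelli along dyadic $\delta$, almost surely $H(X_{st})=O(s^{-2/3})$ as $s\downarrow0$. Since $|\nabla H|\le CH^2$, it follows that $\int_0^Ss^2|\nabla H(X_{st})|^2ds<\infty$. Also $sH(X_{st})\to0$. Itô's formula now gives
$$\int_0^Ss\,\nabla H(X_{st})\cdot W(ds,t)=SH(X_{St})-\int_0^SH(X_{st})\,ds.$$
By (3.3), the right side is almost surely integrable in $t$. Hence $K_1(\nabla H)=B_1(H)-I(H)$, and likewise $K_2(\nabla H)=B_2(H)-I(H)$.

Let $r\downarrow0$ in (2.3) for $F_r$. The local time enters with coefficient $-4$ through $D$, and with coefficient $+4$ through each of the two limits (5.3). So
$$\Lambda_k(X_{ST})-\Lambda_k(A)=M(\nabla\Lambda_k)+2I(H_k)+J(\nabla^2\Lambda_k)+2K(\nabla H_k)+4\ell_k(R).$$
This is trivially true for $k=0$ and $k=d$, with $H_0=H_d=0$. Subtract the equations for $k=i$ and $k=i-1$. ∎

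## 6. Proof of Theorem 3

Let $\beta=1$ and $N=\log(1/r)$, with $r$ small.

**Reduction to $J$.** Apply (2.1) and (2.2) to $F_r$. Since $|\nabla F_r|\le C$ and $|LF_r|\le C/g$, the variables
$$J(\nabla^2F_r)+K_1(\nabla LF_r)\qquad\text{and}\qquad K_i(\nabla LF_r)+D(L^2F_r)\quad(i=1,2)$$
are bounded in $L^1$. By (4.4) with $\alpha=0$,
$$\mathbf T_{k,r}(R)=J(1_{g_k>r}\nabla^2\Lambda_k)\,(1,-1,-1,1)+O_{L^1}(1).$$

We use the Cramér–Wold device. Let $R$ contain all the rectangles under consideration, and let each $\psi_k$ be a linear combination of their indicators. Put
$$\Phi(z)=\sum_k\psi_k(z)\,(1_{g_k>r}\nabla^2\Lambda_k)(X_z),\qquad Z(s,t)=\int_t^T\Phi(s,\tau)W(s,d\tau),$$
$$Y_s=N^{-1/2}\int_{[0,s]\times[0,T]}Z\cdot dW.$$
We must show that $Y_S$ converges stably to a centered mixed normal law with conditional variance
$$\mathcal V=4\sum_k\int\psi_k^2\,d\ell_k.$$

**Step 1: $N^{-1}\int_Ru|\Phi|^2dz\to\mathcal V$ in $L^1$.** Second-order perturbation theory gives $\nabla^2\Lambda_k(e,e)=2\sum_{i\le k<j}e_{ij}^2/\lambda_{ij}$, where $e$ is written in an eigenbasis. Hence
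$$|\Phi|^2=4\sum_k\psi_k^2\,g_k^{-2}1_{g_k>r}+O\Big(\sum_{j\ge i+2}\lambda_{ij}^{-2}\Big).$$
By (3.3), the last term contributes $O(1)$ to $\mathbb E\int_Ru|\Phi|^2dz$. For the main term, use the identity
$$g^{-2}1_{g>r}=\int_r^\infty\sigma^{(y)}\frac{dy}y-\frac12\sigma^{(r)}.\tag{6.1}$$
The claim follows because $D(\sigma^{(y)})$ converges in $L^2$ to the local time on every rectangle as $y\downarrow0$, and is $O(y^{-2})$ for all $y$.

**Step 2: $\langle Y\rangle_S=N^{-1}\int_R|Z|^2dz\to\mathcal V$ in $L^1$.** Fix $t\in(0,T)$. Write $\Phi_s=\Phi(s,\cdot)$ and
$$Z_s(\tau)=\int_t^\tau\Phi_s(\tau')W(s,d\tau'),\qquad\Theta_s=\int_t^Ts|\Phi_s(\tau)|^2d\tau.$$
By (6.1) and (3.3), $\|P_v(g^{-2}1_{g>r})\|_\infty\le C\min(r^{-2},N/v)$ for $v\le ST$. This bound integrates to at most $CN\log(T/t)$ over $[st,sT]$, and to at most $CN^2$ over $[0,ST]$. By (2.4), $\mathbb E\Theta_s^3\le CN^5\log(T/t)$. The Burkholder–Davis–Gundy inequality then gives
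$$\|Z_s(\tau)\|_{L^6}^2\le CN^{5/3}(\log(T/t))^{1/3}.\tag{6.2}$$
For $s<s'$, the Markov property in the first parameter and (3.3) with $p=3/2$ give
$$\big\||\Phi_s(\tau)|\,|\Phi_{s'}(\tau)|\big\|_{L^{3/2}}\le\frac C{\tau\sqrt{s(s'-s)}}.\tag{6.3}$$

By Itô's formula,
$$U_s:=|Z_s(T)|^2-\Theta_s=2\int_t^TZ_s\cdot\Phi_s\,W(s,d\tau).$$
The covariation of $W(s,\cdot)$ and $W(s',\cdot)$ is $s\,d\tau$ times the identity. Hölder's inequality with exponents $6,6,3/2$, together with (6.2) and (6.3), gives
$$|\mathbb EU_sU_{s'}|\le4s\int_t^T\mathbb E\,|Z_s||Z_{s'}||\Phi_s||\Phi_{s'}|\,d\tau\le CN^{5/3}(\log(T/t))^{4/3}(s'-s)^{-1/2}.$$
Integrate in $s$ and $s'$, take the square root, and apply Minkowski's inequality in $t$. The result is
$$\Big\|\int_R|Z|^2dz-\int_Ru|\Phi|^2dz\Big\|_{L^2}\le CN^{5/6}=o(N).$$
Now apply Step 1.

**Step 3: asymptotic orthogonality to $W$.** Let $\varphi$ be a deterministic, bounded, compactly supported $\mathbb H$-valued function. Put
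$$\Gamma_s=N^{-1/2}\int_{[0,s]\times[0,T]}\varphi\cdot Z\,dz.$$
The Itô isometry and (6.3) give, for $s_0\le S$,
$$\mathbb E\Big(\int_0^{s_0}\varphi(s,t)\cdot Z(s,t)\,ds\Big)^2\le C\log(T/t).$$
Hence $\|\Gamma_s\|_{L^2}\le CN^{-1/2}$ for each $s$. By Cauchy–Schwarz, $|\Gamma_s-\Gamma_{s'}|^2\le C|s-s'|\langle Y\rangle_S$. With Step 2, it follows that $\sup_{s\le S}|\Gamma_s|\to0$ in probability.

**Step 4: stable convergence.** Fix $b>0$ and let $\tau=S\wedge\inf\{s:\langle Y\rangle_s\ge b\}$. Put
$$\mathcal E_r=\exp\big(iY_\tau+\tfrac12\langle Y\rangle_\tau\big),$$
so that $|\mathcal E_r|\le e^{b/2}$. For $G=\exp(\int\varphi\cdot dW-\frac12\int|\varphi|^2)$, Girsanov's theorem gives $\mathbb E[G\mathcal E_re^{-i\Gamma_\tau}]=1$. By Step 3, $\mathbb E[G\mathcal E_r]\to\mathbb EG$. Such variables span a dense subspace of $L^1(\sigma(W))$, so this convergence holds for every $G\in L^1(\sigma(W))$.

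Apply it to $Ge^{-\mathcal V/2}1_{\mathcal V<b}$ with $G$ bounded. By Step 2,
$$\mathbb E[Ge^{iY_S}1_{\mathcal V<b}]\to\mathbb E[Ge^{-\mathcal V/2}1_{\mathcal V<b}].$$
Letting $b\to\infty$ proves the stable convergence.

On $\{\ell_k(R)>0\}$ the limit $\xi_k(R)$ is almost surely nonzero, so the four components diverge in probability there. Step 1 gives $D(|\nabla^2\Lambda_k|^2)=\infty$ on the same event. By Theorem 1, this event contains, up to a null set, the event that $g_k(X)$ vanishes in the interior of $R$. ∎

## 7. Every collision lies in the support of $\ell$

We now finish the proof of Theorem 1. This section does not use Sections 5 and 6.

Let $O$ be an open rectangle with rational corners and compact closure in $(0,\infty)^2$. It suffices to show that, almost surely, $\ell(O)=0$ implies $g(X)>0$ on $O$. Constants may depend on $O$.

For $z\in O$ and $0<h\le1$, let $z[h]$ be the positive multiple of $z$ with $u(z[h])=u(z)+h$. The rectangle $[z,z[h]]$ has sides comparable to $h$.

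**Step 1: one scale.** There is $c\in(0,1)$ such that
$$\mathbb P\big(\ell([z,z[h]])>0\mid\mathcal F_z\big)\ge c\qquad\text{on }\{g(X_z)\le\sqrt h\}.\tag{7.1}$$

Put $a=(\beta+1)/2<2$. Apply (3.4) on the subrectangle $[z[h/2],z[h]]$. It shows that the conditional first moment of $\ell([z,z[h]])$ is at least $ch^{2-a}$ on the stated event.

For $y,y'\in[z,z[h]]$, the symmetric difference of $[0,y]$ and $[0,y']$ has area at least $c|y-y'|$. By symmetry, suppose that $[0,y']\setminus[0,y]$ carries at least half of this area. Condition first on $\mathcal F_y$ and then on $\mathcal F_z$. By (3.3),
$$\mathbb E\big[\sigma^{(r)}(X_y)\sigma^{(r)}(X_{y'})\mid\mathcal F_z\big]\le C|y-y'|^{-a}|y-z|^{-a}.$$
Integrate and let $r\downarrow0$. The conditional second moment is at most $Ch^{4-2a}$. Cauchy–Schwarz gives (7.1).

**Step 2: many scales.** Put $z_m=z[2^{-m}]$. Fix $m_1\ge m_0\ge1$ and suppose $[z,z_{m_0-1}]\subset O$. Let
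$$G_m=\{|W(z_m)-W(z)|\le2^{-m/2}/4\},\qquad\nu=\sum_{m=m_0}^{m_1}1_{G_m}.$$
The process $h\mapsto W(z[h])-W(z)$ is a standard Brownian motion independent of $\mathcal F_z$. So the law of $\nu$ does not depend on $z$. The events $G_m$ all have the same positive probability. By Blumenthal's law, $\nu\uparrow\infty$ almost surely as $m_1\to\infty$.

Work on the event $\{g(X_z)\le2^{-m_1/2}/2\}$. There, for $m\le m_1$, $G_m$ implies $g(X_{z_m})\le2^{-m/2}$. Note that $z_m[2^{-m}]=z_{m-1}$. Condition successively on $\mathcal F_{z_{m_0}},\dots,\mathcal F_{z_{m_1}}$ and use (7.1):
$$\mathbb E\Big[\prod_{m=m_0}^{m_1}1_{\{\ell([z_m,z_{m-1}])=0\}}\,(1-c)^{-1_{G_m}}\ \Big|\ \mathcal F_z\Big]\le1.$$
Therefore, on this event and for every $n$,
$$\mathbb P(\ell(O)=0\mid\mathcal F_z)\le(1-c)^n+\mathbb P(\nu<n).$$

Suppose $g(X_{z_*})=0$ for some $z_*\in O$, and let rational points $z$ tend to $z_*$. Then $g(X_z)\to0$, so we may keep $m_0$ fixed and let $m_1\to\infty$. Then let $n\to\infty$. We conclude that, almost surely on the event of a collision in $O$,
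$$\inf_{z\in\mathbb Q_+^2}\mathbb P(\ell(O)=0\mid\mathcal F_z)=0.\tag{7.2}$$

**Step 3: the infimum in (7.2) is positive on $\{\ell(O)=0\}$.** Let $Y\ge0$ be bounded, and let $(\mathcal G_t)$ be a one-parameter filtration. Put $Y_*=\inf_{t\in\mathbb Q_+}\mathbb E[Y\mid\mathcal G_t]$. Optional stopping on finite sets of times gives $\mathbb E[Y;Y_*<\eta]\le\eta$ for every $\eta>0$. Hence $Y_*>0$ almost surely on $\{Y>0\}$.

Apply this first to $Y=1_{\{\ell(O)=0\}}$ and $\mathcal G_t=\mathcal F_{\infty,t}$. The filtrations of the sheet commute [CW], so for rational $s,t$
$$\mathbb E[Y\mid\mathcal F_{s,t}]=\mathbb E\big[\mathbb E[Y\mid\mathcal F_{\infty,t}]\mid\mathcal F_{s,\infty}\big]\ge\mathbb E[Y_*\mid\mathcal F_{s,\infty}].$$
Now apply the same fact to $Y_*$ and $(\mathcal F_{s,\infty})_s$. It shows that the infimum in (7.2) is almost surely positive on $\{\ell(O)=0\}$.

Thus the event $\{\ell(O)=0\}$ and the event of a collision in $O$ are almost surely disjoint. ∎
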